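\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A simple lower bound for online square packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balogh, B\'ek\'esi, D\'osa, Epstein, and Levin proved a lower bound of
$1.7515445$ on the asymptotic competitive ratio of online square
packing. We give a short, self-contained proof of the slightly larger
bound $1.7522$. It uses one sequence of four batches, only one of which
is built item by item, and its analysis is a single count of weights.
With further batches of small items, the same argument gives a lower
bound above $1.7956$.
\end{abstract}

\section{Introduction}

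In the square packing problem ({\sc SP}), the items are squares, and the
{\it size} of an item is its side length, a rational number in $(0,1]$.
Items are placed into unit square bins, parallel to the axes and with
disjoint interiors. An online algorithm fixes the bin and the position
of each item before it sees the next one. Its cost is the number of bins
that it uses. An item {\it opens} a bin if it is the first item placed
there.

For a deterministic online algorithm and an input $I$, let $ALG(I)$ be
the cost of the algorithm, and let $OPT(I)$ be the smallest cost of any
packing of $I$. The (asymptotic) {\it competitive ratio} of the
algorithm is
$$R=\limsup_{Q\rightarrow\infty}\ \sup_{I:\,OPT(I)=Q}\frac{ALG(I)}{Q}\ .$$
To prove $R\geq\rho$, it is thus enough to find inputs of arbitrarily
large optimal cost with $ALG(I)\geq\rho\cdot OPT(I)$.

The first lower bound for {\sc SP}, of $\frac43$, is due to Coppersmith
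and Raghavan \cite{CR}. Inputs made of batches of identical items led to
bounds above $1.6$ \cite{SS,ES}, and eventually to $1.680783$
\cite{Blitz,BHSVW}. Balogh, B\'ek\'esi, D\'osa, Epstein, and Levin
\cite{variants} obtained $1.7515445$ by letting item sizes depend on the
decisions of the algorithm. This is the largest earlier bound that we
are aware of, and the best upper bound known to us is $2.0885$
\cite{EM}. The proof in \cite{variants} has two adaptive phases, the
second of variable length, and three alternative endings. It sorts the
bins of the algorithm into fifteen kinds, and it concludes with the
numerical optimum of a nonlinear program in twenty variables. (That
paper also treats two one-dimensional problems, which are not considered
here.)

We prove the square packing theorem of \cite{variants} with a different
input, which has one adaptive phase, no branching, and fixed numbers of
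items. Two ideas make this possible. First, items of size just above
$\frac1{16}$ fit into the space that is left around items of size just
above $\frac14$, and presenting them as a plain batch removes the need
for the first adaptive phase. Second, we split the adaptive items into
large and small ones at a fixed {\it rank}. The offline packing then has
the same form for every algorithm, and the decisions of the algorithm
affect only how a fixed total weight is shared among these items. No
list of packing patterns and no mathematical program is needed.

The other ingredients come from earlier work. The sizes near $\frac14$,
$\frac13$, and $\frac23$, and the two bin layouts of our last offline
packing, are taken from \cite{variants}. Choosing sizes by bisection
goes back to \cite{Blitz,BCKK,FK}, and it was developed further in
\cite{card}. Weights as a tool for lower bounds originate in the dual
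linear program of van Vliet \cite{Vliet}; see \cite{BDE}, and see
\cite{BHSVW} for squares, where grids and $L$-shaped layers are used as
well. Geometrically growing batches appear in \cite{BBG}. The closest
model for our overall plan is the one-dimensional lower bound of
\cite{classic}, where such batches precede an adaptive batch, and a
branching input is analyzed by weights. No result of these papers is
assumed below.

Section \ref{sec:sp} contains the whole proof. Section \ref{sec:more}
extends it to the larger bound.

\section{Online square packing ({\sc SP})}\label{sec:sp}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
Every deterministic online algorithm for {\sc SP} has a competitive
ratio of at least $\frac{188325}{107477}>1.7522$.
\end{theorem}

In outline, two batches of identical small items come first. The
algorithm must pack them tightly, since the input may end after either
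one. Then come items of sizes just above $\frac13$, chosen so that those
that open bins are the larger ones. The last items have a size just
below $\frac23$, and they can be combined only with the smaller items of
the third batch.

Formally, fix an algorithm and a positive integer $N$ divisible by
$225$. The batches are as follows.

\begin{enumerate}
\item There are $117N$ {\it $G$-items} of size $0.064>\frac1{16}$.

\item There are $13N$ {\it $F$-items} of size $4\cdot0.064=0.256>\frac14$.

\item There are $16N$ {\it $T$-items} of sizes $t_1,t_2,\ldots,t_{16N}$,
where $t_1=0.335$ and
$$t_{i+1}=\begin{cases}
t_i-0.001\cdot2^{-i}&\text{if the $i$th $T$-item opened a bin,}\\
t_i+0.001\cdot2^{-i}&\text{otherwise.}\end{cases}$$
The $4N$ largest $T$-items are called {\it large}, and the other $12N$
are called {\it small}. Let $\theta$ be the largest size of a small
$T$-item.

\item There are $4N$ {\it $B$-items} of size $1-\theta$.
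\end{enumerate}

We consider three inputs: the first batch, the first two batches, and
the whole sequence. Let $ALG_1,ALG_2,ALG_3$ be the costs of the
algorithm for them, and let $OPT_1,OPT_2,OPT_3$ be the optimal costs.

\begin{lemma}\label{sizes}
The sizes of the $T$-items are distinct and lie in $(0.334,0.336)$. A
large $T$-item cannot share a bin with a $B$-item. Moreover, at least
one of the following holds.
\begin{itemize}
\item[(a)] Every $T$-item that opens a bin is large.
\item[(b)] Every large $T$-item opens a bin.
\end{itemize}
\end{lemma}
\begin{proof}
The steps sum to less than $0.001$, and each step is longer than all the
later ones together. Hence, if the $i$th $T$-item opens a bin, all later
$T$-items are strictly smaller than it, and otherwise they are all
strictly larger. So the sizes are distinct, and every $T$-item that
opens a bin is larger than every $T$-item that does not. Thus (a) holds
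if at most $4N$ of the $T$-items open bins, and (b) holds otherwise.

Two items of one bin are separated by a horizontal or a vertical line,
so their sizes sum to at most $1$. For a large $T$-item and a $B$-item,
the sum exceeds $\theta+(1-\theta)=1$.
\end{proof}

\begin{lemma}\label{opt}
We have $OPT_1\leq\frac{13N}{25}$, $OPT_2\leq\frac{13N}{9}$, and
$OPT_3\leq5N$.
\end{lemma}
\begin{proof}
A bin holds $15^2$ $G$-items, and $\frac{117}{225}=\frac{13}{25}$.

One $F$-item, with nine $G$-items along two of its sides, forms a square
of side $b=5\cdot0.064=0.32$, which we call a {\it block}. The first two
batches form exactly $13N$ blocks. Since $b<\frac13$, a bin holds nine
blocks, and the second bound follows.

For the whole sequence, note that $2t_i+b\leq1$ for all $i$. We use two
layouts.
\begin{itemize}
\item Each of $N$ bins gets four large $T$-items, inside a corner square
of side $1-b$. The remaining $L$-shaped strip has width $b$, and it gets
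five blocks.
\item Each of $4N$ bins gets a $B$-item in one corner, which leaves an
$L$-shaped strip of width $\theta>b$. The other three corners get one
small $T$-item each. Each arm of the strip has a gap of length at least
$1-2\theta\geq b$ between its two $T$-items, and this gap gets a block.
\end{itemize}
These $5N$ bins contain all $T$-items, all $B$-items, and $5N+8N=13N$
blocks.
\end{proof}

\subsection{The analysis}

The contents of the bins of the algorithm are bounded by a standard
count of grid points.

\begin{lemma}\label{grid}
Let $k,p_1,\ldots,p_n$ be positive integers. If $n$ items, of sizes
strictly above $\frac{p_1}k,\ldots,\frac{p_n}k$ respectively, share a
bin, then $\sum_i p_i^2\leq(k-1)^2$.
\end{lemma}
\begin{proof}
An open interval of length above $\frac pk$ contains at least $p$
multiples of $\frac1k$. So the interior of the $i$th item contains at
least $p_i^2$ of the points $(\frac xk,\frac yk)$, where $x$ and $y$
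range over $1,\ldots,k-1$. The interiors are disjoint.
\end{proof}

Give weight $1$ to each $G$-item, weight $16$ to each $F$-item, and
weight $64$ to each $B$-item. If (a) holds, give weight $16$ to each
$T$-item. Otherwise (b) holds, and we give weight $64$ to each large
$T$-item and weight $0$ to each small one. Either way the $T$-items
weigh $256N$ together, so the total weight of the sequence is
$$117N+16\cdot13N+256N+64\cdot4N=837N\ .$$

\begin{lemma}\label{caps}
When the algorithm has packed the whole sequence, the weight of a bin is
at most $225$ if it was opened by a $G$-item, at most $144$ if it was
opened by an $F$-item, and at most $64$ otherwise.
\end{lemma}
\begin{proof}
A $T$-item of weight $64$ opens its own bin. So in a bin opened by a
$G$-item or an $F$-item, all $F$-items and $T$-items have weight at most
$16$ and size above $\frac14$, while a $B$-item has weight $64$ and size
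above $\frac12$. Apply Lemma \ref{grid} with $k=16$, taking $p_i=1,4,8$
for items of sizes just above $\frac1{16}$, for $F$-items and $T$-items,
and for $B$-items, respectively. This bounds the weight by $15^2=225$. A
bin opened by an $F$-item has no $G$-items, and then $k=4$ with
$p_i\in\{1,2\}$ bounds its weight by $16\cdot3^2=144$.

Any other bin has only $T$-items and $B$-items. If (a) holds, it
consists of a single $B$-item, or it was opened by a large $T$-item. In
the latter case it has no $B$-item, and it has at most four $T$-items by
Lemma \ref{grid} with $k=3$. So its weight is at most $64$. If (a) does
not hold, its only items of positive weight are large $T$-items and
$B$-items, each of weight $64$. No two of these share a bin, by (b),
Lemma \ref{sizes}, and $1-\theta>\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As the algorithm is online, it opens $ALG_1$ bins during the first batch
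of the whole sequence, and $ALG_2-ALG_1$ bins during the second. By
Lemma \ref{caps},
\begin{align*}
837N&\leq225\,ALG_1+144\,(ALG_2-ALG_1)+64\,(ALG_3-ALG_2)\\
&=81\,ALG_1+80\,ALG_2+64\,ALG_3\ .
\end{align*}
By Lemma \ref{opt}, one of the three ratios $ALG_i/OPT_i$ is therefore
at least
$$\frac{837}{81\cdot\frac{13}{25}+80\cdot\frac{13}9+64\cdot5}
=\frac{188325}{107477}\ .$$
All three inputs contain the first batch, so by Lemma \ref{grid} their
optimal costs are at least $\frac{117N}{225}$. Since $N$ can be
arbitrarily large, the theorem follows.
\end{proof}

\section{Additional batches of small items}\label{sec:more}

The block of Section \ref{sec:sp} reflects the first two terms of
$\frac13=\frac14+\frac1{16}+\frac1{64}+\cdots$. Taking more terms
improves the bound.

\begin{theorem}\label{more}
Every deterministic online algorithm for {\sc SP} has a competitive
ratio of at least $\frac{18445}{10272}>1.7956$.
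\end{theorem}

Fix an integer $d\geq2$ and a rational $\eps>0$ with
$(1+\eps)(1-4^{-d})<1$. For $0\leq j\leq d$, let
$$s_j=(1+\eps)4^{-j}\ ,\qquad m_j=\frac{4^j-1}3\ ,\qquad
c_j=(1-4^{-j})^2\ .$$
An item of {\it level} $j$, where $1\leq j\leq d$, has size $s_j$ and
weight $16^{-j}$. Since $m_{j-1}s_{j-1}=(m_j-1)s_j$, an $L$-shaped layer
of $2m_j-1$ such items extends a square of side $m_{j-1}s_{j-1}$ to one
of side $m_js_j$. The weight of this layer is
$(m_j^2-16m_{j-1}^2)16^{-j}=(c_j-c_{j-1})/9$. A block now consists of
the $d$ layers, and its side is $b=m_ds_d<\frac13$.

The input starts with the items of $13N$ blocks, in batches of levels
$d,d-1,\ldots,1$. The $T$-items and $B$-items follow as before, except
that $t_1=\frac13+\delta$ and the $i$th step has length $\delta2^{-i}$,
where $\delta=(\frac13-b)/4$. Their weights are those of Section
\ref{sec:sp} divided by $256$, so the total weight is
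$(\frac{13}9c_d+2)N$. Now $\frac13<t_i<\frac13+2\delta<\frac12$ and
$2t_i+b\leq1$. With this range of sizes, Lemma \ref{sizes} and the two
layouts of Lemma \ref{opt} remain valid. In particular, the whole
sequence fits into $5N$ bins.

\begin{lemma}\label{prefix}
For $1\leq j\leq d$, the items of levels $j,\ldots,d$ fit into
$\lceil\frac{13N}9(1-c_{j-1})\rceil$ bins.
\end{lemma}
\begin{proof}
Take this many bins, and pack the levels $h=j,\ldots,d$ in turn. For
level $h$, draw in the lower left corner of every bin a grid of
$(4^h-1)^2=16^hc_h$ cells of side $s_h$. It fits, as
$(4^h-1)s_h\leq3b<1$, and it covers and refines the preceding grids.
Each item of level $h$ is put into a free cell. An item of level
$i\leq h$ occupies exactly $16^{h-i}$ cells, which is $16^h$ times its
weight. So levels $j,\ldots,h$ need
$16^h\cdot\frac{13N}9(c_h-c_{j-1})$ cells. There are enough cells, since
$c_h-c_{j-1}\leq c_h(1-c_{j-1})$.
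\end{proof}

\begin{proof}[Proof of Theorem \ref{more}]
In a bin opened by an item of level $j$, every item has size above $x$
and weight at most $x^2$, for some
$x\in\{4^{-j},\ldots,4^{-1},\frac12\}$. By Lemma \ref{grid} with
$k=4^j$, the weight of the bin is at most $c_j$. A bin opened by a
$T$-item or a $B$-item has weight at most $\frac14$, exactly as in Lemma
\ref{caps}. Let $A_j$ be the cost of the algorithm after the batch of
level $j$, and let $A_0$ be its final cost. As $c_1-\frac14=\frac5{16}$,
summing over the bins gives
$$\Big(\frac{13}9c_d+2\Big)N\leq\frac14A_0+\frac5{16}A_1
+\sum_{j=2}^d(c_j-c_{j-1})A_j\ .$$
The optimal costs of all these inputs tend to infinity with $N$. We
bound them by $5N$ and by Lemma \ref{prefix}, let $N$ grow, and obtain
$$R\geq\frac{\frac{13}9c_d+2}
{\frac54+\frac{13}9\Big(\frac5{16}
+\sum_{j=2}^d(c_j-c_{j-1})(1-c_{j-1})\Big)}\ .$$
This holds for every $d$. With $q=4^{1-j}$, the $j$th term of the sum is
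$(\frac32q-\frac{15}{16}q^2)(2q-q^2)=3q^2-\frac{27}8q^3+\frac{15}{16}q^4$.
As $d$ grows, the sum tends to
$\frac15-\frac3{56}+\frac1{272}=\frac{1429}{9520}$, and $c_d$ tends to
$1$. Hence
$$R\geq\frac{31/9}{\frac54+\frac{13}9\big(\frac5{16}+\frac{1429}{9520}\big)}
=\frac{18445}{10272}\ ,$$
as claimed.
\end{proof}

\section{Summary}

The lower bound of \cite{variants} for online square packing follows
from one sequence with three stopping points and one weight inequality.
Adaptivity is needed in a single batch, and there plain bisection is
enough. The same argument with more batches gives $1.7956$, which still
leaves a considerable gap to the upper bound of $2.0885$.

\begin{thebibliography}{99}

\bibitem{BCKK}
L.~Babel, B.~Chen, H.~Kellerer, and V.~Kotov.
Algorithms for on-line bin-packing problems with cardinality constraints.
{\it Discrete Applied Mathematics}, 143:238--251, 2004.

\bibitem{card}
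J.~Balogh, J.~B\'ek\'esi, Gy.~D\'osa, L.~Epstein, and A.~Levin.
Online bin packing with cardinality constraints resolved.
arXiv:1608.06415, 2016.

\bibitem{classic}
J.~Balogh, J.~B\'ek\'esi, Gy.~D\'osa, L.~Epstein, and A.~Levin.
A new lower bound for classic online bin packing.
arXiv:1807.05554, 2018.

\bibitem{variants}
J.~Balogh, J.~B\'ek\'esi, Gy.~D\'osa, L.~Epstein, and A.~Levin.
Lower bounds for several online variants of bin packing.
{\it Theory of Computing Systems}, 63(8):1757--1780, 2019.
arXiv:1708.03228.

\bibitem{BBG}
J.~Balogh, J.~B\'ek\'esi, and G.~Galambos.
New lower bounds for certain classes of bin packing algorithms.
{\it Theoretical Computer Science}, 440--441:1--13, 2012.

\bibitem{BDE}
J.~B\'ek\'esi, Gy.~D\'osa, and L.~Epstein.
Bounds for online bin packing with cardinality constraints.
{\it Information and Computation}, 249:190--204, 2016.

\bibitem{Blitz}
D.~Blitz.
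Lower bounds on the asymptotic worst-case ratios of on-line bin packing
algorithms. Master's thesis, Rotterdam, 1996.

\bibitem{BHSVW}
D.~Blitz, S.~Heydrich, R.~van Stee, A.~van Vliet, and G.~J. Woeginger.
Improved lower bounds for online hypercube and rectangle packing.
arXiv:1607.01229.

\bibitem{CR}
D.~Coppersmith and P.~Raghavan.
Multidimensional on-line bin packing: algorithms and worst-case analysis.
{\it Operations Research Letters}, 8(1):17--20, 1989.

\bibitem{EM}
L.~Epstein and L.~Mualem.
Online bin packing of squares and cubes.
arXiv:2105.08763, 2021.

\bibitem{ES}
L.~Epstein and R.~van Stee.
Online square and cube packing.
{\it Acta Informatica}, 41(9):595--606, 2005.

\bibitem{FK}
H.~Fujiwara and K.~M. Kobayashi.
Improved lower bounds for the online bin packing problem with
cardinality constraints.
{\it Journal of Combinatorial Optimization}, 29(1):67--87, 2015.

\bibitem{SS}
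S.~S. Seiden and R.~van Stee.
New bounds for multidimensional packing.
{\it Algorithmica}, 36(3):261--293, 2003.

\bibitem{Vliet}
A.~van Vliet.
An improved lower bound for on-line bin packing algorithms.
{\it Information Processing Letters}, 43(5):277--284, 1992.

\end{thebibliography}

\end{document}
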